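\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sH}{\mathscr H}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of log-log stability in a waveguide]
{A short proof of log-log stability in a waveguide by partial
Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choulli, Kian and Soccorsi proved that a periodic potential in an infinite
cylinder depends log-log stably on the Dirichlet-to-Neumann map, observed on
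slightly more than half of the boundary. We give a short self-contained proof,
which needs neither Floquet theory nor the Fourier transform. Periodicity plays
no role in it, and the estimate is obtained for arbitrary bounded potentials.
\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded $C^2$ domain $\omega\subset\R^2$ with $0\in\omega$. We work in the
cylinder $\Omega:=\R\times\omega$, whose points are written $x=(x_1,x')$. Its
boundary is $\Gamma$, and its outer unit normal $\nu$ is also regarded as a
vector of $\R^2$. To $V\in L^\infty(\Omega)$ we attach the operator
$P_V:=-\Delta+V$ and the Dirichlet problem
\begin{equation}\label{bvp}
P_Vv=0\ \text{ in }\Omega,\qquad v=f\ \text{ on }\Gamma .
\end{equation}
Let $\xi_0\in\R^2$ be a unit vector, let $G'$ be a closed neighborhood in
$\pd\omega$ of the illuminated face $\{\xi_0\cdot\nu\le0\}$, and put
$G:=\R\times G'$. The partial Dirichlet-to-Neumann (DN) map is
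$\Lambda_V:f\mapsto\pd_\nu v|_G$. Choulli, Kian and Soccorsi
\cite[Theorem 1.2]{CKS1} showed that $\Lambda_V$ determines $V$ with a double
logarithmic modulus of continuity when $V$ is $1$-periodic in $x_1$. Our aim is
to reach their estimate by a more direct route.

\subsection{A short bibliography}

In bounded domains of dimension at least three, uniqueness from the full DN map
is due to Sylvester and Uhlmann \cite{SU}, and logarithmic stability to
Alessandrini \cite{Al}. Uniqueness from partial data was obtained by Bukhgeim
and Uhlmann \cite{BU} and by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. The
corresponding log-log estimates are those of Heck and Wang \cite{HW} and of
Caro, Dos Santos Ferreira and Ruiz \cite{CDR}.

In an infinite cylinder, the usual complex geometric optics (CGO) solutions are
not square integrable. This has been dealt with in two ways. For periodic
potentials, \cite{CKS1} and its sequel \cite{CKS2} pass to quasi-periodic
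problems on a cell by the Floquet--Bloch--Gel'fand transform, and then follow the
scheme of \cite{HW}. Kian \cite{Ki} instead truncates the CGO solutions along
the axis, and proves uniqueness when the difference of the potentials is
integrable. In both \cite{CKS2} and \cite{Ki} the support of the Dirichlet data
is restricted too, a question we do not address. Stability estimates based on
the truncation were proved by Soussi \cite{So} and by Kian and Soussi
\cite{KiS}. They require the difference to decay, which excludes the periodic
case.

\subsection{Notations and admissible potentials}\label{sec-not}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and put
$\cD:=H^2(\Omega)\cap H^1_0(\Omega)$ and $\check\Omega:=(0,1)\times\omega$. The
operator $-\Delta:\cD\to L^2(\Omega)$ is bijective. This is the Lax--Milgram
lemma together with the classical local $H^2$ estimates up to the boundary,
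summed over the translates of $\check\Omega$. We denote its inverse by $R$.

In \cite{CKS1}, the norm of a Dirichlet datum $f\in\sH(\Gamma)$ is by definition
$\|h\|$, where $h$ is the harmonic function in $L^2(\Omega)$ with trace $f$. We
may therefore identify $f$ with $h$, and $\sH(\Gamma)$ with
$B:=\{h\in L^2(\Omega);\ \Delta h=0\}$. If $v\in L^2(\Omega)$ and $P_Vv=0$, then
\begin{equation}\label{datum}
h:=v+R(Vv)
\end{equation}
is harmonic and differs from $v$ by an element of $\cD$, so it is the datum of
$v$. Problem \eqref{bvp} thus reads $P_Vv=0$, $v\in h+\cD$, and no theory of weak
traces will be needed.

We call $V$ \emph{admissible} if this problem has exactly one solution $v_V(h)$
for every $h\in B$, that is, if $\Lambda_V$ is defined. This holds in particular
when $P_V:\cD\to L^2(\Omega)$ is invertible, with $v_V(h)=h-P_V^{-1}(Vh)$. For
admissible $V_1,V_2$ we have $v_{V_1}(h)-v_{V_2}(h)\in\cD$, and the norm of
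$\Lambda_{V_1}-\Lambda_{V_2}$ from $\sH(\Gamma)$ to $L^2(G)$ is
\[
\|\Lambda_{V_1}-\Lambda_{V_2}\|
=\sup_{h\in B,\ \|h\|\le1}
\bigl\|\pd_\nu\bigl(v_{V_1}(h)-v_{V_2}(h)\bigr)\bigr\|_{L^2(G)} .
\]

\subsection{Statement of the main result}

\begin{theorem}\label{main}
For every $M>0$ there are $C>0$ and $\gamma_*\in(0,e^{-1})$, depending only on
$\omega$, $M$ and $G'$, with the following property. If $V_1,V_2$ are admissible
and $\|V_j\|_{L^\infty(\Omega)}\le M$ for $j=1,2$, then
\begin{equation}\label{est1}
\Bigl|\int_\Omega(V_1-V_2)\,w\,dx\Bigr|
\le C\,\Phi\bigl(\|\Lambda_{V_1}-\Lambda_{V_2}\|\bigr)\,\|w\|_{W^{1,1}(\Omega)},
\qquad w\in C_0^\infty(\Omega),
\end{equation}
where $\Phi(0):=0$, $\Phi(\gamma):=(\ln|\ln\gamma|)^{-1}$ for $0<\gamma<\gamma_*$,
and $\Phi(\gamma):=\gamma$ for $\gamma\ge\gamma_*$. In particular,
\begin{equation}\label{est2}
\|V_1-V_2\|_{H^{-1}(\check\Omega)}
\le C\,\Phi\bigl(\|\Lambda_{V_1}-\Lambda_{V_2}\|\bigr).
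\end{equation}
\end{theorem}

Estimate \eqref{est2}, with $M=M_+$, is the main theorem of \cite{CKS1}. There
the potentials are also real and periodic, and their negative part is bounded by
a constant $M_-$ in order to make $P_{V_j}$ invertible.\footnote{With the
normalization $\|\nabla'u\|_{L^2(\omega)}\ge C_\omega\|u\|_{L^2(\omega)}$ of
\cite{CKS1}, the condition that ensures this is $M_-<C_\omega^2$ rather than
$M_-<C_\omega$. Theorem \ref{main} covers either reading, since it applies
whenever the two DN maps are defined.} Our constants depend neither on $M_-$ nor
on the distance from $0$ to the spectra. We have not found the result for general
bounded potentials in the literature.

\subsection{Outline}

Section \ref{sec-car} proves a Carleman estimate, Section \ref{sec-cgo} deduces
a family of CGO solutions from it, and Section \ref{sec-proof} proves Theorem
\ref{main}.

The argument rests on two observations. First, for a unit vector $\xi\in\R^2$,
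the variable $z=x_1-i\xi\cdot x'$ stays in a horizontal strip, where a
holomorphic function can decay. So the phase $e^{i\tau z}$ admits square
integrable amplitudes that solve the transport equation exactly. Second, a radial
mollifier of $\R^3$ is the mean over $\xi$ of explicit amplitudes of this kind
(Lemma \ref{mean}). The data control $V_1-V_2$ against these amplitudes for $\xi$
near $\xi_0$, and the three-lines theorem extends the control to all $\xi$.

Compared with \cite{CKS1}, this removes the fiber decomposition with its trace
spaces, the frequency-dependent phases and their degeneracy near the axis, the
Sobolev estimates for CGO remainders, and the theorem on propagation of smallness
for real-analytic functions. Only one of the two equations needs a CGO solution.

Several ingredients are borrowed, although we prove them in full. The Carleman
estimate, and its use on the unobserved part of the boundary, come from
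\cite{BU}; a version for $\Omega$ is in \cite{Ki}. The construction of solutions
by duality is as in \cite{KSU}. Amplitudes holomorphic in $z$ are used on compact
manifolds in \cite{DKSU,KS}, where they lead to attenuated ray transforms. Lemma
\ref{mean} is derived from the inversion formula of Tretiak and Metz \cite{TM},
see Remark \ref{rem}. The idea of reaching the missing directions by quantitative
analytic continuation is that of \cite{HW}.

\section{A Carleman estimate in $\Omega$}\label{sec-car}

From now on all potentials are bounded by $M$. Let $d$ be the diameter of
$\omega$, so that $|x'|\le d$ on $\overline\Omega$, and put $\tau_0:=1+2dM$. By
compactness there is $\eps\in(0,1)$ such that
\begin{equation}\label{eps}
\xi_0\cdot\nu\ge2\eps\quad\text{on }\Gamma\setminus G .
\end{equation}
The letter $C$ stands for positive constants that depend only on $d$, $M$, $\eps$
and the length of $\pd\omega$. The divergence theorem holds for vector fields in
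$W^{1,1}(\Omega)$, as one sees by cutting off in $x_1$. This justifies the
integrations by parts below.

\begin{lemma}\label{carleman}
For every unit vector $\xi\in\R^2$, every $\tau\ge\tau_0$ and every $u\in\cD$,
\[
\frac{\tau^2}{4d^2}\|e^{-\tau\xi\cdot x'}u\|^2
+\tau\int_\Gamma(\xi\cdot\nu)\,|e^{-\tau\xi\cdot x'}\pd_\nu u|^2\,d\sigma
\le\|e^{-\tau\xi\cdot x'}P_Vu\|^2 .
\]
\end{lemma}

\begin{proof}
Put $v:=e^{-\tau\xi\cdot x'}u$ and $\pd_\xi:=\xi\cdot\nabla_{x'}$, so that
$e^{-\tau\xi\cdot x'}\Delta u=(\Delta+\tau^2)v+2\tau\pd_\xi v$. We have
\[
2\re\bigl((\Delta+\tau^2)v\ \overline{\pd_\xi v}\bigr)
=2\re\operatorname{div}\bigl(\overline{\pd_\xi v}\,\nabla v\bigr)
+\pd_\xi\bigl(\tau^2|v|^2-|\nabla v|^2\bigr).
\]
Since $v=0$ and $\nabla v=(\pd_\nu v)\nu$ on $\Gamma$, the integral of this
function over $\Omega$ is
$S:=\int_\Gamma(\xi\cdot\nu)|\pd_\nu v|^2d\sigma$. Expanding the square, we get
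\[
4\tau^2\|\pd_\xi v\|^2+2\tau S\le\|e^{-\tau\xi\cdot x'}\Delta u\|^2
\le2\|e^{-\tau\xi\cdot x'}P_Vu\|^2+2M^2\|v\|^2 .
\]
Moreover $\|v\|^2=-\int_\Omega(\xi\cdot x')\,\pd_\xi|v|^2dx$, which gives the
Poincar\'e inequality
\begin{equation}\label{poincare}
\|v\|\le2d\,\|\pd_\xi v\| .
\end{equation}
The claim follows because $M^2\le\tau^2/(4d^2)$.
\end{proof}

Note that \eqref{poincare} holds for all $v\in\cD$, and so $\|Rg\|\le4d^2\|g\|$
for $g\in L^2(\Omega)$.

\section{Complex geometric optics solutions}\label{sec-cgo}

After a rotation we may assume that $\xi_0=(1,0)$. For $\alpha\in\C$ we set
\[
\xi:=(\cos\alpha,\sin\alpha),\qquad
z=z_\alpha(x):=x_1-i\,\xi\cdot x',\qquad
y=y_\alpha(x):=(-\sin\alpha,\cos\alpha)\cdot x' .
\]
If $\alpha$ is real, then $|e^{i\tau z}|=e^{\tau\xi\cdot x'}$, and
$(x_1,\xi\cdot x',y)$ are orthonormal coordinates. Hence, for $A$ holomorphic,
\begin{equation}\label{lap}
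\Delta\bigl(A(z,y)\bigr)=(\pd_y^2A)(z,y).
\end{equation}

\begin{lemma}\label{cgo}
Let $\alpha\in\R$ and $\tau\ge\tau_0$. Let $a(x)$ be an entire function of
$(z,y)$ such that $a,\Delta a\in L^2(\Omega)$. Then there is $r\in L^2(\Omega)$
with
\[
P_V\bigl(e^{i\tau z}(a+r)\bigr)=0\ \text{ in }\Omega,
\qquad \|r\|\le2d\,\tau^{-1}\|P_Va\| .
\]
\end{lemma}

\begin{proof}
Lemma \ref{carleman}, applied with $-\xi$, gives
$\|e^{i\tau z}\psi\|\le2d\tau^{-1}\|e^{i\tau z}P_V\psi\|$ for
$\psi\in C_0^\infty(\Omega)$. So the linear form
\[
e^{i\tau z}P_V\psi\longmapsto-\int_\Omega(P_Va)\,e^{i\tau z}\psi\,dx
\]
is well defined on a subspace of $L^2(\Omega)$, with norm at most
$2d\tau^{-1}\|P_Va\|$. By the Hahn--Banach and Riesz theorems it has the form
$g\mapsto\int_\Omega rg\,dx$, where $\|r\|$ obeys the same bound. This means that
$P_V(e^{i\tau z}r)=-e^{i\tau z}P_Va$ in the sense of distributions. Finally,
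$e^{i\tau z}P_Va=P_V(e^{i\tau z}a)$ by \eqref{lap}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Put $W:=V_2-V_1$, extended by zero outside $\Omega$, and
$\gamma_0:=e^{-1-4d\tau_0}$. Until the last paragraph of the proof, we assume
that
\begin{equation}\label{small}
\|\Lambda_{V_1}-\Lambda_{V_2}\|\le\gamma\quad\text{for some }\gamma\in(0,\gamma_0].
\end{equation}

\subsection{Preliminary estimate}

\begin{lemma}\label{key}
Let $\alpha\in[-\eps,\eps]$. If $A$ is entire on $\C^2$ and satisfies
$|A(z,y)|+|\pd_y^2A(z,y)|\le(1+|x_1|)^{-2}$ for $x\in\Omega$, then
\[
\Bigl|\int_\Omega W(x)\,A(z,y)\,dx\Bigr|\le C\,|\ln\gamma|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Factor $A(z,y)=ab$, with $a:=(z+2id)A(z,y)$ and $b:=(z+2id)^{-1}$. In view of
\eqref{lap} and of $|z+2id|^2\ge x_1^2+d^2$,
\[
\|a\|+\|\Delta a\|+\|b\|+\|b\|_{L^2(\Gamma)}\le C .
\]
For $\tau\ge\tau_0$, let $u_2=e^{i\tau z}(a+r)$ be given by Lemma \ref{cgo} with
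$V=V_2$, so that $\|r\|\le C/\tau$. By \eqref{datum} we have $u_2=v_{V_2}(h)$,
where $\|h\|\le C\|u_2\|\le Ce^{d\tau}$. The function $u:=v_{V_1}(h)-u_2$ lies in
$\cD$ and satisfies
\[
e^{-i\tau z}P_{V_1}u=W(a+r),\qquad
\|\pd_\nu u\|_{L^2(G)}\le Ce^{d\tau}\gamma .
\]
Since $|\xi-\xi_0|\le\eps$, \eqref{eps} gives
$\xi\cdot\nu\ge\eps-2\cdot\mathbf 1_G$ on $\Gamma$. Lemma \ref{carleman} then yields
\[
\frac{\tau^2}{4d^2}\|e^{-i\tau z}u\|^2
+\eps\tau\|e^{-i\tau z}\pd_\nu u\|_{L^2(\Gamma)}^2
\le\|W(a+r)\|^2+2\tau e^{2d\tau}\|\pd_\nu u\|_{L^2(G)}^2
\le C\bigl(1+\tau e^{4d\tau}\gamma^2\bigr).
\]
The function $e^{-i\tau z}b$ is harmonic and belongs to $H^2(\Omega)$.
Integrating it against $P_{V_1}u$, we find by Green's formula that
\[
\int_\Omega Wab\,dx
=-\int_\Omega Wrb\,dx+\int_\Omega V_1b\,e^{-i\tau z}u\,dx
-\int_\Gamma b\,e^{-i\tau z}\pd_\nu u\,d\sigma .
\]
By the Cauchy--Schwarz inequality and the bounds above, the modulus of the right
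hand side is at most $C(\tau^{-1/2}+e^{2d\tau}\gamma)$. Take
$\tau:=|\ln\gamma|/(4d)\ge\tau_0$, for which
$e^{2d\tau}\gamma=\gamma^{1/2}\le|\ln\gamma|^{-1/2}$.
\end{proof}

\subsection{Two technical results}

Our mollifier is the kernel of Jackson type
\[
K(x):=\frac{F(|x|)}{|x|},\quad x\in\R^3,\qquad\text{where }\
F(\zeta):=c\,\frac{\sin^6\zeta}{\zeta^5}.
\]
Here $c>0$ is chosen so that $\int_{\R^3}K\,dx=1$. Note that
$\int_{\R^3}|x|K\,dx<\infty$. Since $F$ is odd and entire, the function
\[
U(z,y):=\frac{F(z+y)+F(z-y)}{2z}
\]
is entire on $\C^2$.

\begin{lemma}\label{mean}
For all $x\in\R^3$ we have
$\displaystyle K(x)=\frac1{2\pi}\int_{-\pi}^{\pi}
U\bigl(z_\alpha(x),y_\alpha(x)\bigr)\,d\alpha$.
\end{lemma}

\begin{proof}
Both sides are continuous, even in $x$, and invariant under rotations of $x'$. So
we may take $x=(t,s,0)$ with $t,s>0$. Then $z=t-is\cos\alpha$ and
$z\pm y=t-ise^{\mp i\alpha}$. By the symmetry $\alpha\mapsto-\alpha$, the right
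hand side is the mean of $F(\zeta)/z$, where $\zeta:=t-ise^{i\alpha}$. Now
\[
d\zeta=i(\zeta-t)\,d\alpha\qquad\text{and}\qquad\zeta^2-|x|^2=2(\zeta-t)z,
\]
so this mean equals
\[
\frac1{2\pi i}\oint_{|\zeta-t|=s}\frac{2F(\zeta)}{\zeta^2-|x|^2}\,d\zeta .
\]
The circle encloses $|x|$ but not $-|x|$, and the residue at $|x|$ is
$F(|x|)/|x|$.
\end{proof}

\begin{remark}\label{rem}
The same proof works for any odd entire $F$. For $F(\zeta)=\sin k\zeta$ one has
$U=\frac12\cos(ky)\int_{-k}^ke^{i\lambda x_1}e^{\lambda\xi\cdot x'}d\lambda$. One
recognizes the weight $e^{\lambda\xi\cdot x'}$ and the frequency range
$k\ge|\lambda|$ of the filtered backprojection formula of \cite{TM} for the
exponential Radon transform. This explains the choice of $U$, and is not used
below.
\end{remark}

\begin{lemma}\label{growth}
For all $(z,y)\in\C^2$ we have
$|U(z,y)|+|\pd_y^2U(z,y)|\le Ce^{7(|\im z|+|y|)}(1+|z|)^{-2}$.
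\end{lemma}

\begin{proof}
We have $|F(\zeta)|\le Ce^{6|\im\zeta|}(1+|\zeta|)^{-1}$ and
$1+|z|\le e^{|y|}(1+|z\pm y|)$. This gives the bound on $U$ for $|z|\ge1$, and the
maximum principle in $z$ gives it for $|z|<1$. The bound on $\pd_y^2U$ follows
from Cauchy's inequality on the unit circle centered at $y$.
\end{proof}

\subsection{Completion of the proof}

For $\rho\ge1$ put $K_\rho(x):=\rho^3K(\rho x)$,
$U_\rho(z,y):=\rho^3U(\rho z,\rho y)$ and
\[
I(\alpha):=\int_\Omega W(x)\,U_\rho\bigl(z_\alpha(x),y_\alpha(x)\bigr)\,dx,
\qquad\alpha\in\C .
\]
For $x\in\Omega$ and $|\alpha|\le L$, both $|z_\alpha-x_1|$ and $|y_\alpha|$ are
at most $de^L$. So Lemma \ref{growth} gives
\begin{equation}\label{dom}
|U_\rho(z_\alpha,y_\alpha)|+|\pd_y^2U_\rho(z_\alpha,y_\alpha)|
\le e^{C_L\rho}(1+|x_1|)^{-2},
\end{equation}
where $C_L$ depends only on $d$ and $L$. In particular $I$ is entire.

Define $T>0$ by $\eps\cosh T=\pi$, and let $J(\lambda):=I(\eps\cos\lambda)$. By
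\eqref{dom} with $L=\eps\cosh2T$, we have $|J|\le e^{C\rho}$ on the strip
$0\le\im\lambda\le2T$. By \eqref{dom} and Lemma \ref{key}, we have
$|J|\le e^{C\rho}|\ln\gamma|^{-1/2}$ on the real axis. As $|\ln\gamma|\ge1$,
Hadamard's three-lines theorem yields
\[
|J(\lambda)|\le e^{C\rho}\bigl(|\ln\gamma|^{-1/2}\bigr)^{1-\frac{\im\lambda}{2T}}
\le e^{C\rho}|\ln\gamma|^{-1/4},\qquad0\le\im\lambda\le T .
\]
Every $\alpha\in[-\pi,\pi]$ equals $\eps\cos\lambda$ for some such $\lambda$,
namely one in $\R$, in $i[0,T]$ or in $\pi+i[0,T]$. Averaging $I$ over
$[-\pi,\pi]$, we obtain from Lemma \ref{mean} and Fubini's theorem that
\[
|(K_\rho*W)(0)|=\Bigl|\frac1{2\pi}\int_{-\pi}^\pi I(\alpha)\,d\alpha\Bigr|
\le e^{C_1\rho}|\ln\gamma|^{-1/4},
\]
with a constant $C_1$ of the same kind as $C$. Any point of $\Omega$ can serve as
the origin, since a translation changes neither \eqref{small} nor the quantities
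on which $C_1$ depends. Hence the same bound holds for $|K_\rho*W|$ throughout
$\Omega$.

Let $w\in C_0^\infty(\Omega)$. Since
$\|w-K_\rho*w\|_{L^1(\R^3)}\le\|\nabla w\|_{L^1}\int|x|K_\rho\,dx
\le C\rho^{-1}\|\nabla w\|_{L^1}$, we get
\[
\Bigl|\int_\Omega Ww\,dx\Bigr|
=\Bigl|\int_\Omega(K_\rho*W)\,w\,dx+\int_\Omega W\,(w-K_\rho*w)\,dx\Bigr|
\le C\bigl(e^{C_1\rho}|\ln\gamma|^{-1/4}+\rho^{-1}\bigr)\|w\|_{W^{1,1}(\Omega)} .
\]
Put $\gamma_*:=\min\{\gamma_0,\exp(-e^{8C_1})\}$. For $\gamma<\gamma_*$ we may take
$\rho:=(8C_1)^{-1}\ln|\ln\gamma|\ge1$. Then
$e^{C_1\rho}|\ln\gamma|^{-1/4}=|\ln\gamma|^{-1/8}\le8(\ln|\ln\gamma|)^{-1}$, and
therefore
\begin{equation}\label{final}
\Bigl|\int_\Omega Ww\,dx\Bigr|\le C\,(\ln|\ln\gamma|)^{-1}\|w\|_{W^{1,1}(\Omega)} .
\end{equation}

This proves \eqref{est1} when $0<\|\Lambda_{V_1}-\Lambda_{V_2}\|<\gamma_*$. If the
norm is zero, let $\gamma\to0$ in \eqref{final}. If it is at least $\gamma_*$,
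then \eqref{est1} holds with $C=2M/\gamma_*$, because $|W|\le2M$. Finally,
$\|w\|_{W^{1,1}(\Omega)}\le C\|w\|_{H^1(\check\Omega)}$ for
$w\in C_0^\infty(\check\Omega)$ by the Cauchy--Schwarz inequality, so
\eqref{est1} implies \eqref{est2}. \qed

\end{document}
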